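\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setkomafont{title}{\normalfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\LL}[1]{\mathrm{L}^{#1}}
\newcommand{\WW}[1]{\mathrm{W}^{#1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\rot}{rot}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A short existence proof for time-periodic viscous flow around a rotating and translating body}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
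Eiter and Kyed proved that there is a strong time-periodic Navier--Stokes flow around a rigid body that spins about a fixed axis and translates along it periodically with non-zero mean speed, provided the data are small and the body turns once per period. A short proof of this theorem is given. The linearized problem is solved by gluing a Stokes flow near the body to an explicit whole-space flow. Averaging over many gluing radii makes the error small, and a Neumann series removes it. The argument also shows that the lower bound on the angular velocity in the original theorem can be dropped.
\end{abstract}

\noindent\textbf{MSC2020:} Primary 35Q30, 35B10, 76D05, 76D07, 76U05.\\
\noindent\textbf{Keywords:} Navier--Stokes, Oseen flow, time-periodic solutions, rotating obstacles.

\section{Introduction}

Let a rigid body move through an incompressible viscous liquid that fills the rest of three-dimensional space. The body spins about the $x_1$-axis with constant angular speed $\omega>0$ and travels along that axis with speed $\alpha(t)$. With density and viscosity normalized to one, an observer riding on the body sees a velocity $u$ and a pressure $\pp$ subject to
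\begin{equation}\label{sys:intro}
\left\{\begin{aligned}
\partial_t u+\omega\mathcal{R}u-\alpha\partial_1u+u\cdot\nabla u&=f+\Delta u-\nabla\pp&&\text{in }\R\times\Omega,\\
\Div u&=0&&\text{in }\R\times\Omega,\\
u&=\alpha\e_1+\omega\e_1\wedge x&&\text{on }\R\times\partial\Omega,
\end{aligned}\right.
\end{equation}
and $u$ vanishes at infinity. Here $\Omega$ is the exterior of the body, $f$ is a body force, and
\[
\mathcal{R}u:=\e_1\wedge u-(\e_1\wedge x)\cdot\nabla u.
\]
We assume that $\alpha$ and $f$ have the period $2\pi/\omega$ of the rotation and that the mean value $\lambda$ of $\alpha$ is positive. We look for a solution with the same period. The obstacle is the unbounded coefficient of $\mathcal{R}$, which prevents $\omega\mathcal{R}$ from being a small perturbation on all of $\Omega$.

Periodic flows around a moving body were constructed in an $\LL{2}$ setting by \textsc{Galdi} and \textsc{Silvestre} \cite{GS}, and as mild solutions in weak Lebesgue spaces, for constant $\alpha$, by \textsc{Geissert}, \textsc{Hieber} and \textsc{Nguyen} \cite{GHN}. The $\LL{q}$ theory without rotation is due to \textsc{Galdi} and \textsc{Kyed} \cite{GK18}. Our subject is the main theorem of \textsc{Eiter} and \textsc{Kyed} \cite[Theorem 2.3]{EK}, which provides strong solutions of \eqref{sys:intro} in spaces of absolutely convergent $\LL{q}$-valued Fourier series. \textsc{Eiter} \cite{E1,E2} later adapted their approach to other periods. \textsc{Galdi} \cite{G20,G21} and \textsc{Hishida} \cite{H} obtained periodic solutions with pointwise decay for more general motions, in different classes of data and solutions.

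The core of \cite{EK} is an estimate for a resolvent problem that is uniform in the frequency and in small $\lambda$ and $\omega$. In the whole space it is derived from the steady and the time-periodic Oseen theory and from an embedding theorem based on Fourier multipliers. The passage to $\Omega$ takes a uniqueness lemma, a localized \textit{a priori} estimate, a contradiction argument with four cases, and a Galerkin scheme on invading domains.

We replace these steps by one construction. In the whole space the solution is an explicit integral, which we estimate with the help of the heat equation and Taylor's formula. Near the body we use the Stokes resolvent of a body \emph{at rest}. If the two flows are glued across the shell $R<|x|<2R$, then scaling shows that the error is bounded independently of $R$, up to terms that tend to zero with $\lambda+\omega$. The average of $N$ such errors from disjoint shells has $\LL{q}$ norm $O(N^{1/q-1})$. Hence a Neumann series produces a bounded linear solution operator, which is all that the contraction principle requires. The results we quote are classical, and none of them involves rotation, translation or time periodicity.

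Several ingredients are borrowed. The function spaces, the lifting of the boundary values and the fixed-point scheme follow \cite{EK}. The whole-space integral is known from the work of \textsc{Farwig}, \textsc{Hishida} and \textsc{M\"uller} \cite{FHM} and \textsc{Farwig} \cite{F} on the steady problem. The idea of estimating it by parabolic regularity in a non-rotating frame is due to \textsc{Galdi} and \textsc{Kyed} \cite{GK13}. Gluing with a Bogovski\u{\i} correction is standard; see \cite{GHH,HS}. Averaging over disjoint layers is a device from the calculus of variations that goes back to \textsc{De Giorgi} \cite{DG}, and here it amounts to a logarithmic cut-off. The picture of an inner Stokes flow and an outer Oseen flow is that of matched asymptotics \cite{PP}. What appears to be new is the use of averaging to solve the present linear problem, and the elementary treatment of the lower-order whole-space estimates.

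\section{Main results}

Throughout, $\Omega\subset\R^3$ is an exterior domain of class $\mathrm{C}^2$. We take $\omega t$ as the new time variable, which ranges over $\T:=\R/2\pi\Z$, and keep the names of all functions. Then \eqref{sys:intro} becomes
\begin{equation}\label{sys:NS}
\left\{\begin{aligned}
\omega(\partial_t u+\mathcal{R}u)-\alpha\partial_1u+u\cdot\nabla u&=f+\Delta u-\nabla\pp&&\text{in }\T\times\Omega,\\
\Div u&=0&&\text{in }\T\times\Omega,\\
u&=\alpha\e_1+\omega\e_1\wedge x&&\text{on }\T\times\partial\Omega.
\end{aligned}\right.
\end{equation}
For $q\in(1,\frac32)$ and $\lambda,\omega>0$ we put
\[
s_1:=\frac{2q}{2-q},\qquad s_2:=\frac{4q}{4-q},\qquad
\gamma:=\min\Big\{\lambda,\frac{\omega}{\lambda}\Big\},\qquad
K:=\omega\mathcal{R}-\lambda\partial_1.
\]
As in \cite{EK}, the condition at infinity is expressed by $u(t,\cdot)\in\LL{s_1}(\Omega)$. Let $X$ be the Banach space of vector fields on $\Omega$ with finite norm
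\[
\norm{v}_X:=\norm{\nabla^2v}_q+\gamma\norm{\partial_1v}_q+\lambda^{1/2}\norm{v}_{s_1}+\lambda^{1/4}\norm{\nabla v}_{s_2}.
\]
We use the same norm for fields on $\R^3$. For a Banach space $Y$, the Banach space $\A(\T;Y)$ consists of all series $g(t)=\sum_{k\in\Z}g_k\e^{ikt}$ with $\norm{g}_{\A(\T;Y)}:=\sum_k\norm{g_k}_Y<\infty$. In the scalar case we write $\A(\T)$.

The first result concerns a single Fourier mode of the linearized problem.

\begin{thm}\label{thm:res}
Let $q\in(1,\frac32)$. There are $\eta\in(0,1]$ and $C_1>0$, depending only on $\Omega$ and $q$, with the following property. If $\lambda,\omega>0$, $\lambda+\omega\le\eta$ and $s\in\omega\Z$, then there is a linear map that assigns to each $F\in\LL{q}(\Omega)^3$ a solution $(v,p)$ of
\begin{equation}\label{sys:res}
(is+K-\Delta)v+\nabla p=F,\quad \Div v=0\quad\text{in }\Omega,\qquad v=0\quad\text{on }\partial\Omega,
\end{equation}
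with $\norm{v}_X+\norm{\nabla p}_q\le C_1\norm{F}_q$.
\end{thm}

Summation over the modes gives the time-periodic version.

\begin{thm}\label{thm:lin}
Let $q,\lambda,\omega$ be as in Theorem \ref{thm:res}. There is a linear map that assigns to each real $g\in\A(\T;\LL{q}(\Omega))^3$ a real solution $(u,\pp)$ of
\begin{equation}\label{sys:lin}
(\omega\partial_t+K-\Delta)u+\nabla\pp=g,\quad\Div u=0\quad\text{in }\T\times\Omega,\qquad u=0\quad\text{on }\T\times\partial\Omega,
\end{equation}
with $\norm{u}_{\A(\T;X)}+\norm{\nabla\pp}_{\A(\T;\LL{q})}\le C_1\norm{g}_{\A(\T;\LL{q})}$.
\end{thm}

The main theorem reads as follows.

\begin{thm}\label{thm:main}
Let $q\in(1,\frac43]$ and $\sigma:=\frac{3q-3}{q}$. There is $\delta=\delta(\Omega,q)\in(0,1]$ with the following property. Let $\omega>0$, let $f\in\A(\T;\LL{q}(\Omega))^3$ and $\alpha\in\A(\T)$ be real with $\alpha'\in\A(\T)$, and let $\lambda:=\frac1{2\pi}\int_0^{2\pi}\alpha\dd t>0$. If
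\begin{equation}\label{eq:small}
\lambda+\omega\big(1+\norm{\alpha'}_{\A(\T)}\big)+\norm{f}_{\A(\T;\LL{q})}\le\delta\lambda^\sigma,
\qquad
\norm{\alpha-\lambda}_{\A(\T)}\le\delta\gamma,
\end{equation}
then \eqref{sys:NS} has a solution $(u,\pp)$ with
\begin{equation}\label{eq:class}
\begin{gathered}
u\in\A(\T;\LL{s_1}(\Omega)),\qquad\nabla u\in\A(\T;\LL{s_2}(\Omega)),\\
\nabla^2u,\ \ \partial_tu+\mathcal{R}u,\ \ \partial_1u,\ \ \nabla\pp\ \in\A(\T;\LL{q}(\Omega)).
\end{gathered}
\end{equation}
In particular, for $\rho\in(\sigma,1)$ there are $\kappa,\lambda_0>0$ such that for all
\[
\lambda\in(0,\lambda_0),\qquad\omega\in(0,\kappa\lambda^\rho)
\]
there is $\varepsilon>0$ for which $\norm{\alpha-\lambda}_{\A(\T)}+\norm{f}_{\A(\T;\LL{q})}\le\varepsilon$ guarantees such a solution.
\end{thm}

\begin{rem}
The last assertion contains \cite[Theorem 2.3]{EK}, where in addition $\Omega$ is of class $\mathrm{C}^3$, $q\ge\frac65$, and $\omega>\lambda^2/\theta$ for a fixed $\theta>0$. The constant $\kappa$ depends on an upper bound for $\norm{\alpha'}_{\A(\T)}$, as do the constants in the proof given there. The linear theorems of \cite{EK} also cover uniqueness, large $\lambda$ and $\omega$, and $q\in[\frac32,2)$. The main theorem needs none of these, and we do not reprove them.
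\end{rem}

\section{Preliminaries}

We write $\norm{\cdot}_{q;D}$ for the norm of $\LL{q}(D)$ and omit $D$ when it is $\Omega$ or $\R^3$. Vectors and tensors carry the Euclidean norm, and functions may be complex-valued. The letter $c$ denotes constants that depend only on $\Omega$ and $q$. A further dependence is shown by a subscript, as in $c_R$. No such constant depends on $\lambda$, $\omega$ or $s$.

Let $B_R$ be the open ball of radius $R$ about the origin, $\Omega_R:=\Omega\cap B_R$, and $D_R:=\{R<|x|<2R\}$. Fix $R_0\ge1$ with $\R^3\setminus\Omega\subset B_{R_0}$. Fix a real $\chi\in\mathrm{C}_0^\infty(B_2)$ that equals $1$ near $\overline{B_1}$, and let $\chi_R(x):=\chi(x/R)$.

From now on $1<q<\frac32$. Define $r_1>s_1$ and $r_2>s_2$ by
\[
\frac1{r_1}=\frac1q-\frac23,\qquad\frac1{r_2}=\frac1q-\frac13.
\]
On $\Omega$ and on $\R^3$, Sobolev's inequality \cite[Theorem II.6.1]{G} gives
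\begin{equation}\label{est:sob}
\norm{v}_{r_1}+\norm{\nabla v}_{r_2}\le c\norm{\nabla^2v}_q,\qquad\norm{p}_{r_2}\le c\norm{\nabla p}_q.
\end{equation}
The first estimate holds whenever $v\in\LL{r}$ for some $r\in[1,\infty)$. The second holds after a constant is subtracted from $p$, and we normalize all pressures in this way.

We also use three standard facts from \cite{St,N}. Every $F\in\LL{q}(\R^3)^3$ has a linear Helmholtz decomposition $F=G+\nabla P$ with $\Div G=0$ and $\norm{G}_q+\norm{\nabla P}_q\le c\norm{F}_q$. Convolution with $|y|^{-1/2}$ is bounded from $\LL{q}(\R)$ to $\LL{s_1}(\R)$ (Hardy--Littlewood--Sobolev). Finally, since $2/s_2=1/s_1+1/q$, the Gagliardo--Nirenberg inequality on $\R^3$ gives
\begin{equation}\label{est:GN}
\norm{\nabla v}_{s_2}^2\le c\norm{v}_{s_1}\norm{\nabla^2v}_q.
\end{equation}

The remaining input consists of three classical results. The first is maximal regularity for the heat equation \cite[Chapter IV, \S3]{LSU}.

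\begin{prop}\label{prop:heat}
For $T>0$ and $h\in\LL{q}((0,T)\times\R^3)$, the function $w(\tau)=\int_0^\tau\e^{(\tau-t)\Delta}h(t)\dd t$ satisfies $\norm{\nabla^2w}_{q;(0,T)\times\R^3}\le c\norm{h}_{q;(0,T)\times\R^3}$, with $c$ independent of $T$.
\end{prop}

The second is Bogovski\u{\i}'s operator on $D_1$ \cite[Section III.3]{G}, carried to $D_R$ by dilation.

\begin{prop}\label{prop:bog}
There is a linear operator $\mathfrak{B}_R$ that maps each $h\in\WW{1,q}_0(D_R)$ with $\int h\dd x=0$ to a field in $\WW{2,q}_0(D_R)^3$ such that
\[
\Div\mathfrak{B}_Rh=h,\qquad\norm{\mathfrak{B}_Rh}_{q;D_R}\le cR\norm{h}_{q;D_R},\qquad\norm{\nabla^2\mathfrak{B}_Rh}_{q;D_R}\le c\norm{\nabla h}_{q;D_R}.
\]
\end{prop}

The third is the Stokes estimate for a body at rest. See \cite[Theorem 1.2]{FS} and \cite{BS} for $s\ne0$, and \cite[Section V.4]{G} for $s=0$.

\begin{prop}\label{prop:stokes}
For $s\in\R$ and $F\in\LL{q}(\Omega)^3$, the problem
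\[
(is-\Delta)W+\nabla\Pi=F,\quad\Div W=0\quad\text{in }\Omega,\qquad W=0\quad\text{on }\partial\Omega
\]
has a solution, linear in $F$, with $W\in\LL{r_1}(\Omega)^3$ and $\norm{\nabla^2W}_q+\norm{\nabla\Pi}_q\le c\norm{F}_q$.
\end{prop}

\section{Linear theory}

\subsection{The whole space}

\begin{lem}\label{lem:whole}
Let $\lambda,\omega>0$, $s\in\omega\Z$ and $F\in\LL{q}(\R^3)^3$. Then
\[
(is+K-\Delta)V+\nabla P=F,\quad\Div V=0\quad\text{in }\R^3
\]
has a solution, linear in $F$, with $\norm{V}_X+\norm{\nabla P}_q\le c\norm{F}_q$.
\end{lem}

\begin{proof}
Let $F=G+\nabla P$ be the Helmholtz decomposition. Let $Q(\varphi)$ be the rotation about $\e_1$ by the angle $\varphi$, so that $Q'(0)x=\e_1\wedge x$, and set
\[
S(t)h(x):=\e^{-ist}Q(\omega t)^\top h\big(Q(\omega t)x+\lambda t\e_1\big),\qquad t\in\R.
\]
These operators form a group. They commute with the heat semigroup, and they preserve solenoidality and the norms $\norm{\nabla^jh}_r$. In the sense of distributions,
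\[
\partial_tS(t)h=-(is+K)S(t)h=-S(t)(is+K)h.
\]
Hence the solenoidal fields
\[
V_\tau:=\int_0^\tau S(t)\e^{t\Delta}G\dd t\quad\text{satisfy}\quad(is+K-\Delta)V_\tau=G-S(\tau)\e^{\tau\Delta}G.
\]
We have $\norm{\e^{t\Delta}G}_\infty\le ct^{-3/(2q)}\norm{G}_q$ with $3/(2q)>1$. So $V_\tau-V_1$ converges uniformly as $\tau\to\infty$, and $V:=\lim V_\tau$ is a solenoidal solution of $(is+K-\Delta)V=G$. It remains to estimate $V$.

\emph{Second derivatives.} Since $S(-\tau)V_\tau=\int_0^\tau\e^{(\tau-t)\Delta}S(-t)G\dd t$, Proposition \ref{prop:heat} yields
\[
\int_0^{2n}\norm{\nabla^2V_\tau}_q^q\dd\tau\le cn\norm{G}_q^q,\qquad n=1,2,\dots
\]
Thus there are $\tau_n\in(n,2n)$ with $\norm{\nabla^2V_{\tau_n}}_q\le c\norm{G}_q$. Weak lower semicontinuity and the equation give
\begin{equation}\label{est:second}
\norm{\nabla^2V}_q+\norm{(is+K)V}_q\le c\norm{G}_q.
\end{equation}

\emph{The derivative along the axis.} Let $T:=2\pi/\omega$. As $s\in\omega\Z$, the operator $S(T)$ is a pure translation. Therefore
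\[
\norm{V(\cdot+\lambda T\e_1)-V}_q=\Big\lVert\int_0^TS(t)(is+K)V\dd t\Big\rVert_q\le T\norm{(is+K)V}_q.
\]
By Taylor's formula with integral remainder,
\[
\norm{V(\cdot+\lambda T\e_1)-V-\lambda T\partial_1V}_q\le\tfrac12(\lambda T)^2\norm{\partial_1^2V}_q.
\]
We add these inequalities, divide by $\lambda T$ and use \eqref{est:second} to get
\[
\norm{\partial_1V}_q\le c\Big(\frac1\lambda+\frac\lambda\omega\Big)\norm{G}_q\le\frac c\gamma\norm{G}_q.
\]

\emph{The remaining norms.} Let $g(y):=\norm{G(y,\cdot)}_{q;\R^2}$ for $y\in\R$. The heat kernel is the product of a kernel in $x_1$ and a kernel in $(x_2,x_3)$. The latter maps $\LL{q}(\R^2)$ to $\LL{s_1}(\R^2)$ with norm at most $ct^{-1/2}$, and rotations about $\e_1$ do not change norms on the planes $x_1=\text{const}$. So Minkowski's inequality gives
\[
\norm{V(x_1,\cdot)}_{s_1;\R^2}\le c\,(\Gamma*g)(x_1),\qquad
\Gamma(y):=\int_0^\infty\exp\Big(-\frac{(y+\lambda t)^2}{4t}\Big)\frac{\mathrm{d}t}{t}.
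\]
For $y\ne0$ we use $(y+\lambda t)^2\ge(|y|-\lambda t)^2$ and substitute $t=|y|\e^\xi/\lambda$:
\[
\Gamma(y)\le\int_\R\e^{-\lambda|y|\sinh^2(\xi/2)}\dd\xi\le\int_\R\e^{-\lambda|y|\xi^2/4}\dd\xi=\frac{2\sqrt\pi}{\sqrt{\lambda|y|}}.
\]
The Hardy--Littlewood--Sobolev inequality now yields $\lambda^{1/2}\norm{V}_{s_1}\le c\norm{G}_q$. Together with \eqref{est:GN} and \eqref{est:second}, this gives $\lambda^{1/4}\norm{\nabla V}_{s_2}\le c\norm{G}_q$.
\end{proof}

\subsection{Existence in the exterior domain}

\begin{proof}[Proof of Theorem \ref{thm:res}]
Assume $\lambda+\omega\le1$. Let $(W,\Pi)$ be the Stokes solution of Proposition \ref{prop:stokes}, and let $(V,P)$ be the solution of Lemma \ref{lem:whole} for the extension of $F$ by zero. The differences $z:=W-V$ and $\psi:=\Pi-P$ satisfy
\begin{equation}\label{eq:diff}
(is-\Delta)z+\nabla\psi=KV,\quad\Div z=0\quad\text{in }\Omega.
\end{equation}
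Let $R\ge R_0$. Since $|\Omega_{2R}|\le cR^3$, H\"older's inequality and \eqref{est:sob} give the scale-invariant bound
\begin{equation}\label{est:scale}
\frac{\norm{z}_{q;\Omega_{2R}}}{R^2}+\frac{\norm{\nabla z}_{q;\Omega_{2R}}+\norm{\psi}_{q;\Omega_{2R}}}{R}+\norm{\nabla^2z}_q+\norm{\nabla\psi}_q\le c\norm{F}_q,
\end{equation}
and the same bound for $(V,P)$. On $B_{2R}$ the coefficients of the first-order operator $K$ are at most $c_R(\lambda+\omega)$. From this, and then from \eqref{eq:diff}, we obtain
\begin{equation}\label{est:local}
\norm{KV}_{q;\Omega_{2R}}\le c_R(\lambda+\omega)\norm{F}_q,\qquad
|s|\,\norm{z}_{q;\Omega_{2R}}\le\big(c+c_R(\lambda+\omega)\big)\norm{F}_q.
\end{equation}

\emph{Gluing at radius $R$.} The function $z\cdot\nabla\chi_R=\Div(\chi_Rz)$ lies in $\WW{1,q}_0(D_R)$. Its integral is the flux of $z=-V$ through $\partial\Omega$, which vanishes because $V$ is solenoidal in all of $\R^3$. So we may define $b_R:=\mathfrak{B}_R(z\cdot\nabla\chi_R)$, extended by zero. Since $|\nabla^j\chi_R|\le cR^{-j}$ for $j=1,2$, Proposition \ref{prop:bog} and \eqref{est:scale} show that
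\begin{equation}\label{est:b}
\norm{b_R}_q\le c\norm{z}_{q;D_R},\qquad\norm{\nabla^2b_R}_q\le c\norm{F}_q.
\end{equation}
Put
\[
z_R:=\chi_Rz-b_R,\qquad v_R:=V+z_R,\qquad p_R:=P+\chi_R\psi.
\]
The field $v_R$ is solenoidal. It equals $W$ in $\Omega_R$ and hence vanishes on $\partial\Omega$. The field $z_R$ vanishes outside $B_{2R}$, and its $\WW{2,q}$ norm is at most $c_R\norm{F}_q$. As $\gamma\le\lambda\le1$, Sobolev's embedding on $\Omega_{2R}$ and Lemma \ref{lem:whole} give
\begin{equation}\label{est:vR}
\norm{v_R}_X+\norm{\nabla p_R}_q\le c_R\norm{F}_q.
\end{equation}
By \eqref{eq:diff} and the product rule,
\[
(is+K-\Delta)v_R+\nabla p_R=F+d_R+h_R,
\]
where
\begin{align*}
d_R&:=\chi_RKV+Kz_R,\\
h_R&:=-2\nabla\chi_R\cdot\nabla z-(\Delta\chi_R)z+\psi\nabla\chi_R-(is-\Delta)b_R.
\end{align*}
The term $h_R$ vanishes outside $D_R$, and \eqref{est:scale}--\eqref{est:b} imply
\begin{equation}\label{est:errors}
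\norm{d_R}_q\le c_R(\lambda+\omega)\norm{F}_q,\qquad
\norm{h_R}_q\le\big(c+c_R(\lambda+\omega)\big)\norm{F}_q.
\end{equation}

\emph{Averaging over $R$.} Let $R_j:=2^jR_0$ and
\[
\mathcal{M}F:=\frac1N\sum_{j=1}^N(v_{R_j},p_{R_j}),\qquad
\mathcal{E}F:=\frac1N\sum_{j=1}^N(d_{R_j}+h_{R_j}).
\]
Both maps are linear, and $\mathcal{M}F$ solves \eqref{sys:res} with right-hand side $F+\mathcal{E}F$. The shells $D_{R_j}$ are disjoint, so $\norm{\sum_jh_{R_j}}_q\le N^{1/q}\max_j\norm{h_{R_j}}_q$. Thus \eqref{est:errors} yields
\[
\norm{\mathcal{E}F}_q\le\big(cN^{1/q-1}+c_N(\lambda+\omega)\big)\norm{F}_q.
\]
Since $q>1$, we can fix $N$ with $cN^{1/q-1}\le\frac14$, and then $\eta\in(0,1]$ with $c_N\eta\le\frac14$. Both depend only on $\Omega$ and $q$. For $\lambda+\omega\le\eta$, the operator $I+\mathcal{E}$ has an inverse of norm at most $2$ on $\LL{q}(\Omega)^3$. The pair $(v,p):=\mathcal{M}(I+\mathcal{E})^{-1}F$ solves \eqref{sys:res}, and the estimate follows from \eqref{est:vR}.
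\end{proof}

\begin{rem}
The uniformity of Proposition \ref{prop:stokes} as $s\to0$ is only a convenience. If $|s|+\lambda+\omega$ is small, one can take the steady Stokes solution for $W$ and treat $is$ as part of $K$ in the proof above. The Stokes resolvent is then needed only for $|s|$ bounded away from zero.
\end{rem}

\subsection{The time-periodic linear problem}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Write $g=\sum_kg_k\e^{ikt}$, and let $(v_k,p_k)$ be the solution of Theorem \ref{thm:res} for $s=\omega k$ and $F=g_k$. Because $C_1$ does not depend on $k$, the series $\sum_kv_k\e^{ikt}$ and $\sum_k\nabla p_k\e^{ikt}$ converge in $\A(\T;X)$ and $\A(\T;\LL{q})$ and obey the stated bound. By \eqref{est:sob}, $\sum_kp_k\e^{ikt}$ converges in $\A(\T;\LL{r_2})$. The equations pass to the limit in the sense of distributions, and the boundary condition in the sense of traces. Finally we take real parts. This preserves \eqref{sys:lin} and does not increase the norms.
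\end{proof}

\section{The nonlinear problem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\delta\le\eta$. Since $0<\sigma<1$, condition \eqref{eq:small} implies $\lambda\le1$, then $\lambda+\omega\le\eta$, and also $\norm{\alpha}_{\A(\T)}\le2\lambda$. Let $\mathcal{X}$ be the space of real elements of $\A(\T;X)$, and let $\mathcal{S}\colon g\mapsto u$ be the solution operator of Theorem \ref{thm:lin}.

We first estimate the convective term. With $\vartheta:=4-4/q\in(0,1]$ we have
\[
\frac1{3q}=\frac\vartheta{s_1}+\frac{1-\vartheta}{r_1},\qquad
\frac2{3q}=\frac\vartheta{s_2}+\frac{1-\vartheta}{r_2},\qquad
\frac\vartheta2+\frac\vartheta4=\sigma.
\]
For $v,w\in X$, H\"older's inequality and \eqref{est:sob} therefore give
\[
\norm{v\cdot\nabla w}_q\le\norm{v}_{3q}\norm{\nabla w}_{3q/2}\le c\lambda^{-\sigma}\norm{v}_X\norm{w}_X.
\]
Bilinear bounds carry over to absolutely convergent Fourier series by termwise multiplication. Hence, for $u,w\in\mathcal{X}$,
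\begin{equation}\label{est:bilinear}
\begin{aligned}
\norm{u\cdot\nabla w}_{\A(\T;\LL{q})}&\le c\lambda^{-\sigma}\norm{u}_{\mathcal{X}}\norm{w}_{\mathcal{X}},\\
\norm{(\alpha-\lambda)\partial_1u}_{\A(\T;\LL{q})}&\le\gamma^{-1}\norm{\alpha-\lambda}_{\A(\T)}\norm{u}_{\mathcal{X}}\le\delta\norm{u}_{\mathcal{X}}.
\end{aligned}
\end{equation}

Next we lift the boundary values by
\[
U:=\alpha(t)U_1+\omega U_2,\qquad
U_1:=\tfrac12\rot(\chi_{R_0}\,\e_1\wedge x),\qquad
U_2:=-\tfrac12\rot(\chi_{R_0}|x|^2\e_1).
\]
The fields $U_1$ and $U_2$ are smooth, solenoidal and compactly supported. In $B_{R_0}$ they equal $\e_1$ and $\e_1\wedge x$, respectively. Define $\Phi\colon\mathcal{X}\to\mathcal{X}$ by
\[
\Phi(u):=U+\mathcal{S}\big[f-(\omega\partial_t+K-\Delta)U+(\alpha-\lambda)\partial_1u-u\cdot\nabla u\big].
\]
By Theorem \ref{thm:lin}, \eqref{eq:small} and \eqref{est:bilinear}, there is $C_2=C_2(\Omega,q)$ such that
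\begin{align*}
\norm{\Phi(0)}_{\mathcal{X}}&\le c\big(\norm{\alpha}_{\A(\T)}+\omega+\omega\norm{\alpha'}_{\A(\T)}+\norm{f}_{\A(\T;\LL{q})}\big)\le C_2\delta\lambda^\sigma,\\
\norm{\Phi(u)-\Phi(w)}_{\mathcal{X}}&\le C_2\big(\delta+\lambda^{-\sigma}(\norm{u}_{\mathcal{X}}+\norm{w}_{\mathcal{X}})\big)\norm{u-w}_{\mathcal{X}}.
\end{align*}
Fix $\delta\in(0,\eta]$ with $C_2(1+4C_2)\delta\le\frac12$. On the closed ball of radius $2C_2\delta\lambda^\sigma$ about $0$, the map $\Phi$ has Lipschitz constant at most $\frac12$. By the bound on $\Phi(0)$ it maps this ball into itself, so it has a fixed point $u$.

Together with the pressure from Theorem \ref{thm:lin}, this $u$ solves \eqref{sys:NS}. We have $u\in\mathcal{X}$ and $\nabla\pp\in\A(\T;\LL{q})$. The momentum equation and \eqref{est:bilinear} then show that $\partial_tu+\mathcal{R}u\in\A(\T;\LL{q})$, which completes \eqref{eq:class}.

For the last assertion, let $M\ge\norm{\alpha'}_{\A(\T)}$ and choose
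\[
\lambda_0:=\Big(\frac\delta3\Big)^{1/(1-\sigma)},\qquad\kappa:=\frac{\delta}{3(1+M)},\qquad\varepsilon:=\frac{\delta\gamma}3.
\]
For $\lambda<\lambda_0$ we have $\gamma\le\lambda\le\lambda^\rho\le\lambda^\sigma$. So each of the three summands in the first condition of \eqref{eq:small} is at most $\delta\lambda^\sigma/3$, and the second condition holds as well.
\end{proof}

\end{document}
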